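\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\title[Ancient spirals]{Sharp asymptotics, uniqueness, and nonuniqueness\\
for ancient spirals of Curve Shortening Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang, Olson, Khan, and Angenent found a compact embedded ancient solution to planar Curve Shortening that differs from a truncated Yin--Yang spiral by an area $\cO(|t|^{-1+\delta})$. We show that this area is asymptotic to $K/|t|$, with $K$ explicit, and that the rate $1/|t|$ is optimal. A continuum of other ancient solutions turns out to have the same asymptotics. On the other hand, we classify all compact embedded ancient solutions that avoid the Yin--Yang soliton and have a bounded number of inflection points.
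\end{abstract}
\maketitle

\section{Introduction}
The compact convex embedded ancient solutions to Curve Shortening in the plane are the shrinking circles and the Angenent ovals \cite{DHS}. Choi, Seo, Su, and Zhao \cite{CSSZ} proved that convexity can be replaced by finite entropy in this statement. Without an entropy bound there are more solutions: Zhang, Olson, Khan, and Angenent \cite{ZOKA}, and independently Charyyev \cite{Ch}, constructed one that looks like a long spiral. We find the exact rate at which this spiral approaches its asymptotic shape, and we decide whether the shape determines the solution.

The model is the Yin--Yang soliton $Y(t)=e^{it}Y(0)\subset\mathbb C$, the rotating solution through the origin. Its profile $\cR(\xi)$ is increasing, vanishes for $\xi\le\pi/2$, and is asymptotic to $\sqrt{2\xi}$. In polar coordinates $Y(t)$ is the boundary of the \emph{corridor}
\[
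D(t)=\bigl\{re^{i\theta}\mid \cR(\theta-t-\tfrac\pi2)<r<\cR(\theta-t+\tfrac\pi2)\bigr\},
\]
on which $\theta\in(t,\infty)$ is single valued. Let $\Omega(t)$ be the closure of $D(t)\cap\{\theta<-t\}$. We write $\Gamma(t)$ for an embedded closed curve moving by Curve Shortening and $\Lambda(t)$ for the closed region it bounds, and we call either of them a \emph{solution}. The main theorem of \cite{ZOKA} gives an ancient solution with
\[
\Area(\Lambda(t)\triangle\Omega(t))\lesssim|t|^{-1+\delta}\quad\text{for every }\delta>0.
\]

\medskip\noindent\textbf{Main Theorem.} {\itshape Let $K=\frac14\int_0^\pi|1+\log(2\sin x)|\,dx\approx0.97$.
\begin{enumerate}
\item[(a)] There is an ancient solution $\Lambda_0(t)\subset D(t)$, $t<0$, with at most two inflection points, for which
\begin{equation}\label{eq-sharp}
\Area(\Lambda_0(t)\triangle\Omega(t))=\frac K{|t|}+\cO\Bigl(\frac{\log|t|}{t^2}\Bigr)\qquad(t\to-\infty).
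\end{equation}
No ancient solution satisfies $\Area(\Lambda(t)\triangle\Omega(t))=o(1/|t|)$.
\item[(b)] For every $\lambda>0$ there is an ancient solution in $D(t)$ that also satisfies \eqref{eq-sharp}, and on which $\theta$ has $8|t|/\lambda+\cO(1)$ critical points as $t\to-\infty$. In particular, a continuum of different solutions satisfies \eqref{eq-sharp}.
\item[(c)] An ancient solution with $\Area(\Lambda(t)\triangle\Omega(t))\to0$ equals $\Lambda_0$ if either
\begin{enumerate}
\item[(i)] $\Gamma(t)$ is disjoint from $Y(t)$ and has a bounded number of inflection points, or
\item[(ii)] for each $\eps>0$ and all $t\le t_\eps$ one has
$\Lambda(t)\subset\{|x|<\eps\}\cup\bigcup_{|\sigma|<\eps}e^{i\sigma}\Omega(t)$.
\end{enumerate}
\end{enumerate}}

\medskip
Part (c)(i) is a special case of a result that assumes nothing about the asymptotic shape. The corridor is foliated by rotating solitons $S_c(t)$, $c>0$, where $c$ is the area between $S_c$ and $S_0=Y$ (see Appendix~\ref{sec-solitons}). In Section~\ref{sec-existence} we close off each $S_c$ with a cap. This gives an ancient solution $\Lambda_c(t)\subset D(t)$, $t<0$, with at most two inflection points.

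\medskip\noindent\textbf{Classification Theorem.} {\itshape The ancient solutions that are disjoint from $Y(t)$ and have a bounded number of inflection points are exactly
\[
\pm e^{iT}\Lambda_c(t-T),\qquad c\ge0,\quad T\in\R.
\]}

By part (b) the bound on the inflection points cannot be dropped. The solutions in (b) differ from $\Lambda_0$ by a thin slit, which cuts $\Lambda_0$ in two, and a thin bridge, which reconnects the halves. A short slit or bridge would open up at once. Ours wind through a number of nested layers proportional to $|t|$, and the flow removes these layers one after another.

In Section~\ref{sec-barriers} we build a barrier for the cap whose area is nearly that of a true solution. This leads to $\Lambda_c$ and to part (a) in Section~\ref{sec-existence}. Section~\ref{sec-flux} estimates the area that flows across a ray. That estimate is the main tool both for the uniqueness statements, proved in Section~\ref{sec-uniqueness}, and for part (b), proved in Section~\ref{sec-layers}.

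\medskip\noindent\textbf{Comparison with earlier work.}
The foliation by rotated Yin--Yang arms, the passage to a limit of old solutions, and the argument for Lemma~\ref{lem-compact} are taken from \cite{ZOKA}. The derivative $\psi_s$ of our phase $\psi$ also appears there. Controlling ancient solutions by enclosed areas goes back to Angenent and You \cite{AY}, and sheets and fingers play a similar role in \cite{CSSZ}. The solitons $S_c$ are part of Halldorsson's classification \cite{Ha}, and their description as integral curves of a vector field is in \cite{Ch}. Charyyev also proved, for his old solutions, that the cap is close to a Grim Reaper and that the arms are exponentially close to $Y$. Neither \cite{ZOKA} nor \cite{Ch} addresses uniqueness. The old solutions in both papers lie in the closed corridor and have at most two inflection points. Our theorems therefore show that the solution of \cite{ZOKA} is $\Lambda_0$, and that Charyyev's agrees with it up to a rotation and a shift in time. We have not been able to decide whether disjointness from $Y(t)$ can be omitted in (c)(i).

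\section{Barriers for the cap}\label{sec-barriers}
\subsection{Standard facts}
A solution exists until its area vanishes, and its area is $2\pi(T-t)$, where $T$ is the extinction time \cite{GH,Gr}. A solution that is disjoint from another moving curve with $V=\kappa$ stays disjoint from it; here $V$ is the normal velocity and $\kappa$ the curvature.

We also use the Sturmian theorem \cite{An88}. If $f\not\equiv0$ solves $f_t=f_{ss}+bf_s+cf$ on $\Gamma(t)$, with smooth coefficients, then $f$ has finitely many zeros after the initial time and no zeros are created. A multiple zero arises only when simple zeros collide, and the number of zeros then drops.

\subsection{Coordinates in the corridor}
Put $\rho=r^2/2$ and $w=\rho+t$. By \cite{HS} and \cite[Appendix A]{ZOKA}, the relation $r=\cR(\xi)$ is equivalent to $\xi=\rho+a(\rho)$, where $a=\arctan(\cR'/\cR)\in(0,\pi/2)$ satisfies
\begin{equation}\label{eq-a}
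2\rho(1+a')=\cot a,\qquad a(0)=\frac\pi2,\qquad a(\rho)=\frac1{2\rho}+\cO(\rho^{-3})\quad(\rho\to\infty).
\end{equation}
The expansion may be differentiated. Define
\[
\eta=\theta-w-a(\rho)+\tfrac\pi2 .
\]
The level curves of $\eta$ are rotated arms of $Y(t)$, and we call them \emph{leaves}. The corridor is the half strip $\{0<\eta<\pi,\ \rho>0\}$, with outer wall $\eta=0$ and inner wall $\eta=\pi$. In it $|\theta-w|\le\pi$, and the area form is $d\rho\,d\eta$. Hence
\begin{equation}\label{eq-corridor-area}
\Area\bigl(D(t)\cap\{\theta<\theta_1\}\bigr)=\pi(\theta_1-t)+\cO\bigl((1+\theta_1-t)^{-1}\bigr)\qquad(\theta_1\ge t).
\end{equation}
The words \emph{left} and \emph{right} will refer to smaller and larger $\theta$. A \emph{ray} is the segment $\{\theta=\theta_1\}\cap D(t)$.

Let $\phi$ be the tangent angle of a solution in the corridor, and $\psi=\phi-w$ its \emph{phase}. Under the normal parametrization,
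\begin{equation}\label{eq-caloric}
(\partial_t-\partial_s^2)\rho=-1,\qquad(\partial_t-\partial_s^2)\psi=0,\qquad(\partial_t-\partial_s^2)\theta=2r^{-1}r_s\theta_s .
\end{equation}
The Sturmian theorem thus applies to $\rho_s$ and $\theta_s$, as well as to $\kappa$. We call the critical points of $\theta$ \emph{tips}. Local maxima are \emph{right tips} and move to the left; local minima are \emph{left tips} and move to the right. The arcs between consecutive tips are graphs over $\theta$, and we call them \emph{sheets}.

\subsection{Curves that cross the corridor}
A leaf, oriented away from the origin, has tangent angle $w+\eta$. So $\alpha=\psi-\eta$ is the angle from the leaf to a given curve. Since $\phi-\theta=\alpha+\frac\pi2-a$, we get from \eqref{eq-a} that $\rho_s=r\sin(a-\alpha)$ and $\eta_s=\sin\alpha/(r\sin a)$. A graph $\rho=P(\eta,t)$, oriented by increasing $\eta$, therefore has $0<\alpha<\pi$ and
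\begin{equation}\label{eq-graph}
P_\eta=f(P)\cot\alpha-g(P),
\end{equation}
where
\[
f=2\rho\sin^2a=\frac1{2\rho}+\cO(\rho^{-3}),\qquad g=\rho\sin2a=1+\cO(\rho^{-2}).
\]
In the frame rotating with $Y$ the normal velocity is $V-\rho_s$, so that $(V-\rho_s)ds=-P_t\,d\eta$. Also $(\kappa-\rho_s)ds=d\psi$. Subtracting gives
\begin{equation}\label{eq-deficit}
(V-\kappa)\,ds=-(P_t+1+\alpha_\eta)\,d\eta .
\end{equation}
If $P_t+1+\alpha_\eta>0$ on $[0,\pi]$, then a solution in the corridor cannot make a first contact with the graph from the left. The opposite inequality excludes a first contact from the right. We obtain barriers by prescribing $\alpha$ and solving \eqref{eq-graph} for $P$.

\subsection{The cap}
For $t\ll0$ set
\[
\tau=-4t,\qquad\delta=\tau^{-3},\qquad\vt=\delta+(1-2\delta/\pi)\eta,\qquad\ell=\log(2\sin\vt).
\]
\begin{lem}\label{lem-cap}
For $t\ll0$ there is a smooth function $P^+(\eta,t)$, $0\le\eta\le\pi$, such that $P^+_t+1+\alpha_\eta>0$ and
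\begin{equation}\label{eq-cap}
P^+=\frac\tau2+\frac\pi2-\eta+\frac\ell\tau+\cO(\tau^{-2}\log\tau).
\end{equation}
\end{lem}
\begin{proof}
Let $P$ solve \eqref{eq-graph} with
\[
\alpha=\vt-\frac4{\tau^2}\int_0^\vt\log(2\sin x)\,dx,\qquad
P(\tfrac\pi2,t)=\frac\tau2+\frac{\log2}\tau+M\frac{\log\tau}{\tau^2}.
\]
Because $\int_0^\pi\log(2\sin x)dx=0$, the integral in $\alpha$ is $\cO(\sin\vt\log\tau)$. Moreover $\int_0^\pi d\eta/\sin\vt=\cO(\log\tau)$. Equation \eqref{eq-graph} first gives $P=\tau/2+\cO(1)$, and then
\[
P_\eta=-1+\tau^{-1}\cot\vt+\cO(\tau^{-2}/\sin\vt).
\]
This proves \eqref{eq-cap}.

The time derivative $v=P_t$ satisfies $v_\eta=(f'\cot\alpha-g')v-f\alpha_t/\sin^2\alpha$. We have
\begin{gather*}
f'\cot\alpha-g'=-2\tau^{-2}\cot\vt+\cO(\tau^{-3}/\sin\vt),\\
\alpha_t=12\tau^{-4}(1-4\tau^{-2}\ell)(1-2\eta/\pi)+\cO(\tau^{-3}\sin\vt\log\tau).
\end{gather*}
The first term of $\alpha_t$ contributes to $v_\eta$ a function that has the sign of $\eta-\pi/2$ and has $L^1$ norm $\cO(\tau^{-2})$. Its integral from $\pi/2$ to $\eta$ is nonnegative. Since
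\[
v(\tfrac\pi2)=-2+4\tau^{-2}\log2+4M\tau^{-3}(2\log\tau-1),
\]
we find first that $v=-2+\cO(\tau^{-2}\log\tau)$, and then that
\[
v\ge-2+4\tau^{-2}\ell+(4M-C)\tau^{-3}\log\tau .
\]
Here $C$ does not depend on $M$, provided $\tau\ge\tau_0(M)$. Finally $\alpha_\eta=1-4\tau^{-2}\ell+\cO(\tau^{-3})$, so $v+1+\alpha_\eta>0$ if $M$ is large.
\end{proof}

We call the graph of $P^+$ the \emph{cap}. It lies in $\theta=-t+\cO(\tau^{-1}\log\tau)$, and
\begin{equation}\label{eq-cap-area}
\int_0^\pi P^+d\eta=-2\pi t+\cO(\tau^{-2}\log\tau).
\end{equation}
The shifted cap $P^+(\eta,t-T)$ is also a barrier. It lies in $\theta=2T-t+o(1)$.

\subsection{Tips recede backwards in time}
\begin{lem}\label{lem-recede}
There is a constant $C$ with the following property. Let $\Gamma$ be a solution in the corridor, parametrized by $S^1\times[t',t'']$, and let $\rho_0=\theta_0-t''\ge C$. Suppose a component of $\{\theta>\theta_0\}$ contains a point at time $t''$ with $\theta\ge\theta_0+C/\rho_0$. Then it contains a point at time $t'$ with $\theta\ge\theta_0+(t''-t')/4$. The same holds with left and right interchanged.
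\end{lem}
\begin{proof}
Solve \eqref{eq-graph} with $\alpha=\pi/4+\eta/2$ and $P(\pi/2)=p$, for large $p$. Then $\partial P/\partial p=1+\cO(p^{-2})$, and the graph lies in $\theta=p+t+\cO(1/p)$. Take $p(t)=\theta_0-t+(t''-t)/4+C/(2\rho_0)$. Then $P_t+1+\alpha_\eta=\frac14+\cO(p^{-2})>0$. For large $C$ the graph satisfies $0<\theta-\theta_0-(t''-t)/4<C/\rho_0$.

If the conclusion failed, the component would start to the left of this barrier. Its lateral boundary stays to the left, so the whole component does, and this contradicts the hypothesis at time $t''$. For the other statement use $\alpha=3\pi/4-\eta/2$ and $p'=-3/4$.
\end{proof}

\section{The solutions $\Lambda_c$}\label{sec-existence}
\subsection{Convergence of old solutions}
\begin{lem}\label{lem-compact}
Let $\Gamma_n(t)\subset D(t)$ be solutions starting at $t=-n$, with area $-2\pi t+o(1)$ as $n\to\infty$. Suppose that for each $t\ll0$ the maximum of $\theta$ on $\Gamma_n(t)$, and the numbers of critical points of $\theta$ and of $\rho$, stay bounded as $n\to\infty$. Then a subsequence converges smoothly on compact subsets of $(-\infty,0)$ to an ancient solution in $D(t)$ with area $-2\pi t$.
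\end{lem}
\begin{proof}
Since $ds\le|dr|+r|d\theta|$, the lengths of $\Gamma_n(t)$ are bounded. Length decreases at the rate $\int\kappa^2ds$, so this integral is bounded at suitable times $t_n\in[t,t+1]$. At those times the curves are uniformly $C^{1,1/2}$. The local theory \cite{An90} gives a subsequence that converges smoothly, on a short open time interval, to an immersed solution of turning number one.

Two arcs of the limit cannot cross. If they touched, the strong maximum principle would make the limit a multiple cover, which its turning number forbids. So the limit is embedded, and for the same reason it does not touch $Y(t)$. By Grayson's theorem and continuous dependence on initial data, the convergence persists until time $0$. A diagonal argument completes the proof.
\end{proof}

\subsection{Construction}
By Appendix~\ref{sec-solitons}, the soliton $S_c$ is a graph $\rho=P_c(\eta)$ with $\int_0^\pi P_c\,d\eta=c$. We put $P_0=0$. For $c\ge0$ consider
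\[
B_c(t)=\bigl\{P_c(\eta)\le\rho\le P^+(\eta,t-c/2\pi)\bigr\}.
\]
By \eqref{eq-cap-area} its area is $-2\pi t+o(1)$. Let $\Gamma_n(-n)$ be the boundary of
\[
\{\rho>P_{c+1/n},\ \theta<n+c/\pi-n^{-1/2}\},
\]
with its two corners rounded convexly. This curve lies in $B_c(-n)$ and encloses the area $2\pi n+o(1)$. By Appendix~\ref{sec-solitons}, each of $\kappa$, $\theta_s$, $\rho_s$ changes sign twice on it.

The resulting solution stays in $B_c(t)$ for $t\ll0$, by Lemma~\ref{lem-cap}, and the three functions keep at most two zeros each. Lemma~\ref{lem-compact} yields an ancient solution with at most two inflection points and
\begin{equation}\label{eq-Lc}
\Lambda_c(t)\subset B_c(t)\quad(t\ll0),\qquad\Area\Lambda_c(t)=-2\pi t.
\end{equation}

\subsection{Proof of part (a)}\label{sec-part-a}
By \eqref{eq-cap-area} and \eqref{eq-Lc}, the area of $B_0\setminus\Lambda_0$ is $\cO(\tau^{-2}\log\tau)$. The ray $\theta=-t$ is the graph of
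\[
P^\Omega=\frac\tau2+\frac\pi2-\eta-\frac1\tau+\cO(\tau^{-2}).
\]
Comparing with \eqref{eq-cap}, we obtain
\[
\Area(B_0\triangle\Omega)=\frac1\tau\int_0^\pi|1+\ell|\,d\eta+\cO(\tau^{-2}\log\tau)=\frac K{|t|}+\cO(\tau^{-2}\log\tau).
\]
This gives \eqref{eq-sharp}. Furthermore $\Area\Omega=-2\pi t-\pi/\tau+\cO(\tau^{-2})$. Any ancient solution with extinction time $T$ therefore has $\Area(\Lambda\triangle\Omega)\ge|2\pi T+\pi/\tau|-\cO(\tau^{-2})$, which is not $o(1/|t|)$. \qed

\section{Area flux through a ray}\label{sec-flux}
\subsection{The index and the swept area}
Write a sheet as $w=u(\theta,t)$, and let $\beta=\arctan(r_\theta/r)$. Curve Shortening becomes
\begin{equation}\label{eq-sheet}
u_t=\beta_\theta,\qquad\beta=\arctan\frac{u_\theta}{2(u-t)} .
\end{equation}
At a point $x$ where a solution crosses a fixed ray transversally we have
\[
\phi-\theta=\tfrac\pi2+\pi I(x)-\beta(x).
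\]
The integer $I(x)$ is constant in time, and we call it the \emph{index} of $x$. For an arc from one such crossing $x$ to another crossing $y$, put $A(x,y)=\int_x^y\rho\,d\theta$ and continue $\phi$ along the arc. The endpoints move radially, so
\begin{equation}\label{eq-action}
\frac d{dt}A(x,y)=-\int_x^y\kappa\,ds=-\pi\bigl(I(y)-I(x)\bigr)+\beta(y)-\beta(x).
\end{equation}
If the arc stays on one side of the ray, then $I(y)-I(x)=\pm1$, and $(I(y)-I(x))A(x,y)$ is the area enclosed by the arc and the ray.

\subsection{The slope of a long sheet}
\begin{lem}\label{lem-slope}
For each $d>0$ there is a constant $C_d$ with the following property. Let $\rho_1=\theta_1-t_1\ge C_d$ and $d\le L\le\rho_1/2$. Let $u$ be a solution of \eqref{eq-sheet} in the corridor for $|\theta-\theta_1|\le L$ and $t\le t_1$. Assume that $u$ is ancient, or that its graph is a leaf at its initial time. Then
\[
\Bigl|\beta(\theta_1,t_1)-\frac1{2\rho_1}\Bigr|\le\frac{C_d}{\rho_1L}.
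\]
\end{lem}
\begin{proof}
Extend $a$ as an odd function. Rescaling and reflecting a leaf gives, for each $\mu\in\R$, the solutions
\[
w=\mu\theta-\mu\,a(\rho/\mu)+\text{const},\qquad\beta=a(\rho/\mu)=\frac\mu{2\rho}+\cO(|\mu|^3\rho^{-3}).
\]
For $\mu=0$ these are circles. Let $U$ be the one with $\mu=1+10/L$ and $U=u$ at $(\theta_1,t_1)$. The oscillation of $u-\theta$ is less than $4$. Hence, at all times, $u>U$ at $\theta_1-L$ and $u<U$ at $\theta_1+L$. We claim that $u_\theta\le U_\theta$ at $(\theta_1,t_1)$. Together with the opposite bound for $\mu=1-10/L$, which is proved in the same way, this implies the lemma.

If the claim fails, then $u-U$ shows the signs $+,-,+,-$ from left to right at time $t_1$. In space-time, the inner negative component cannot reach the right edge while the inner positive component reaches the left edge, since they would cross. So one of them, say the positive one $G$, reaches neither edge. By the maximum principle $G$ meets every earlier time.

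If $u$ starts as a leaf, then $u-U$ is initially decreasing. Its initial positive set is connected to the left edge, a contradiction.

If $u$ is ancient, let $h=2L^2-(\theta-\theta_1)^2$ and $\gamma=1/(4L^2)$, and consider $v=U+\eps h$ with $\eps=\eps_0|t|^\gamma$. As long as $\eps$ is bounded, substitution in \eqref{eq-sheet} gives
\[
v_t-\beta_\theta[v]=\frac\eps{|t|}\bigl(1-\gamma h+\cO(|t|^{-1})\bigr)>0
\]
for $t\le t_2$, with $t_2$ sufficiently negative. Given $t'<t_2$, take $\eps_0=C|t'|^{-\gamma}$, with $C$ independent of $t'$ and so large that $v\ge u$ at time $t'$. Then $u\le v$ on $G$ up to time $t_2$. Letting $t'\to-\infty$ shows that $G$ is empty at time $t_2$, again a contradiction.
\end{proof}

Suppose that Lemma~\ref{lem-slope} applies at each time $t'\le t$ with $L=\max\{d,(t-t')/8\}$, and put $\rho_1=\theta_1-t$. Integration over these times gives, with a larger $C_d$,
\begin{equation}\label{eq-flux}
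\int_{t'\le t}\Bigl|\beta(\theta_1,t')-\frac1{2(\theta_1-t')}\Bigr|\,dt'\le C_d\,\frac{\log\rho_1}{\rho_1}.
\end{equation}
The term $1/(2(\theta_1-t'))$ is the same for all sheets, so it cancels in \eqref{eq-action}.

\section{Uniqueness}\label{sec-uniqueness}
\subsection{A criterion}
\begin{lem}\label{lem-hull}
Let $\Lambda,\Lambda'$ be ancient solutions with the same extinction time $T$. Suppose that for each $\eps>0$ there are arbitrarily negative times $t'$ at which both lie in a simply connected open set of area at most $2\pi(T-t')+\eps$. Then $\Lambda=\Lambda'$.
\end{lem}
\begin{proof}
The open set contains a smooth Jordan curve that encloses both regions. The evolution of this curve keeps enclosing them. Hence $\Area(\Lambda(t)\cup\Lambda'(t))\le2\pi(T-t)+\eps$ for $t'<t<T$. Now let $\eps\to0$ and $t'\to-\infty$.
\end{proof}

\subsection{Proof of part (c)(ii)}
Fix $c>0$. Let $Q(t)\subset-D(t)$ be the reflection of $\{\rho\ge P_c\}$ in the origin, and put $Q_\sigma=e^{i\sigma}Q\cap e^{-i\sigma}Q$ for small $\sigma>0$. The boundary of $Q_\sigma$ moves by Curve Shortening except at one corner. The corner lies in $\{\rho<R\}$, with $R$ independent of $\sigma$.

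Hypothesis (ii) implies that $\Lambda(t)$ misses $Q_\sigma$ at all sufficiently early times. It also implies that $\Lambda(t)$ misses $Q_\sigma\cap\{\rho\le R\}$ for $t\le t_1$, with $t_1$ independent of $\sigma$. By the maximum principle $\Lambda(t)$ misses $Q_\sigma$ for $t\le t_1$. Letting $\sigma\to0$, we see that it misses the interior of $Q$ for these times, and so for all times. Letting $c\to0$ and using the strong maximum principle, we get $\Lambda(t)\subset D(t)$.

The area hypothesis forces the extinction time to be $0$. Lemma~\ref{lem-hull} now applies to $\Lambda$, $\Lambda_0$, and the sets $D(t')\cap\{\theta<-t'+\eps\}$. \qed

\subsection{Proof of the Classification Theorem}\label{sec-classification}
The listed solutions have the stated properties. Conversely, let $\Gamma$ have these properties. After a reflection in the origin we may assume $\Gamma(t)\subset D(t)$.

\smallskip\emph{Step 1: the number of tips is bounded.}
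Suppose $\Gamma(t_1)$ has $2k$ tips, all nondegenerate. For a right tip $x$ choose $\theta_x$ slightly below $\theta(x)$, and consider the component of $\{\theta>\theta_x\}$ in $S^1\times[t,t_1]$ that contains $x$. Do the opposite for left tips. The components of neighboring tips are disjoint.

By the maximum principle, the component of a right tip $x$ has a point with $\theta\ge\theta(x)$ at every time. Lemma~\ref{lem-recede}, applied with $t''\ll0$, shows that the maximum of $\theta$ on it tends to $\infty$ as $t\to-\infty$. The corresponding statement holds for left tips. So for $t\ll t_1$ the curve crosses the sector $|\theta|\le\pi/2$ at least $2k$ times, in alternating directions.

A crossing from left to right is an embedded arc that cuts off a bounded part of a half plane, and this part lies on the left of the arc. Touching it from outside with a large circle produces a point with $\kappa>0$. Likewise each crossing from right to left has a point with $\kappa<0$. Hence $\Gamma(t)$ has at least $2k$ inflection points.

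It follows that for $t\ll0$ the number of tips is constant and all tips are nondegenerate. The argument above also shows that the right tips tend to $+\infty$ and the left tips to $-\infty$. From now on $t$ is so negative that they lie in $\theta>1$ and $\theta<-1$ respectively.

\smallskip\emph{Step 2: each sheet approaches a leaf.}
Call $\theta_1$ \emph{admissible} for a sheet at time $t$ if it lies between the two tips, at distance at least $d$ from them, and $\rho_1=\theta_1-t\ge C_d$. Apply Lemma~\ref{lem-recede} to the right tip with $\theta_0=\max\{\theta_1,0\}$, and to the left tip with $\theta_0=\min\{\theta_1,0\}$. The components in question contain one tip each. So at any time $t'\le t$ both tips are at distance at least $\max\{d,(t-t')/4\}$ from $\theta_1$, and \eqref{eq-flux} holds.

By \eqref{eq-sheet} and \eqref{eq-flux}, $\int_{\theta_1}^{\theta_2}u\,d\theta$ converges as $t\to-\infty$ for fixed $\theta_1,\theta_2$. By Lemma~\ref{lem-slope}, $u_\theta\to1$ locally uniformly. Hence $\eta$ converges on the sheet, locally uniformly in $\theta$, to a constant $\eta_*\in[0,\pi]$. The leaf $\eta=\eta_*$, written as $w=u_*$, also satisfies \eqref{eq-sheet} and \eqref{eq-flux}. Integrating from time $-\infty$, we get for admissible $\theta_1,\theta_2$
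\begin{equation}\label{eq-gap}
\Bigl|\int_{\theta_1}^{\theta_2}(u-u_*)\,d\theta\Bigr|\le C_d\Bigl(\frac{\log\rho_1}{\rho_1}+\frac{\log\rho_2}{\rho_2}\Bigr),\qquad\rho_i=\theta_i-t .
\end{equation}

\smallskip\emph{Step 3: there are only two tips.}
Let $A(\theta,t)$ be the area that the two sheets at a left tip enclose to the left of the ray $\theta$. By \eqref{eq-action} and \eqref{eq-flux}, $A(\theta,t)+\pi t$ has a limit as $t\to-\infty$. The limit is an affine function of $\theta\in\R$, whose slope is the difference of the two values $\eta_*$. By \eqref{eq-corridor-area} it is at most $\pi\theta$ for all $\theta$, so the slope is $\pi$. Thus every left tip joins a sheet with $\eta_*=0$ to a sheet with $\eta_*=\pi$. In particular $\eta_*\in\{0,\pi\}$ for all sheets.

The area that the two sheets at a right tip enclose to the right of $\theta=0$ is $-\pi t+\cO(1)$, again by \eqref{eq-action} and \eqref{eq-flux}. If these sheets had the same $\eta_*$, the area would be bounded, by \eqref{eq-gap} with $\theta_1=0$ and $\theta_2$ one unit to the left of the tip. So the right tips also join sheets near opposite walls.

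The arcs on either side of the ray $\theta=0$ are disjoint. On both sides they must therefore join the $j$-th sheet counted from the outer wall to the $j$-th sheet counted from the inner wall. Since $\Gamma(t)$ is connected, there are just two sheets.

\smallskip\emph{Step 4: the center.}
Since $A(0,t)=-\pi t+\cO(1)$, formula \eqref{eq-corridor-area} shows that the left tip stays in a bounded part of the plane. Orient $\Gamma$ counterclockwise. On the arc $\{\theta<0\}$ choose the branch of $\phi$ with $|\phi-\theta|<\pi$. Then $|\psi|\le2\pi$. Moreover $\psi=\eta+a-\beta$ on the outer sheet, and $\psi=\eta-\pi+a-\beta$ on the inner sheet.

Let $R$ be large and $t\le t(R)$. Near $\rho=R$, Lemma~\ref{lem-slope} gives $\beta=\cO(1/R)$ and $u_\theta=1+\cO(1/R)$. With \eqref{eq-gap} on unit intervals it gives $|\eta-\eta_*|\lesssim R^{-1}\log R$. So $|\psi|\le CR^{-1}\log R$ where $\rho=R$. By \eqref{eq-caloric},
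\[
CR^{-1}\log R+2\pi e^{-(t-t')/(R+1)}(R+1-\rho)
\]
is a supersolution of the heat equation on $\Gamma\cap\{\rho\le R\}$. Compare $\pm\psi$ with it for $t\ge t'$, and let $t'\to-\infty$. As $R$ is arbitrary, $\psi\to0$ uniformly on bounded sets as $t\to-\infty$.

The rotated curve $X=e^{-it}\Gamma(t)$ satisfies $X_s=e^{i(|X|^2/2+\psi)}$. Along a sequence of times $t_k\to-\infty$ it therefore converges near the left tip, on bounded intervals of arc length, to an integral curve of $e^{i|x|^2/2}$. This is $S_c(0)$ for some $c\ge0$. Since $\theta$ is monotone on both sheets, the rest of the curve leaves every bounded set.

\smallskip\emph{Step 5: conclusion.}
Let $T$ be the extinction time and $\theta_k$ the position of the right tip at time $t_k$. Fix $\eps>0$, put $c'=\max\{c-\eps,0\}$, and choose $R$ large. For large $k$, Step 4 shows that $\Lambda(t_k)$ is contained in
\[
W=D(t_k)\cap\{\rho>\min(P_{c'},R),\ \theta\le\theta_k\}.
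\]
The area of $W\setminus\Lambda(t_k)$ is $\cO(\eps)$. In $\{\rho\le R\}$ this follows from Step 4. Between $\theta=t_k+R-\pi$ and $\theta=\theta_k-\eps$ it follows from \eqref{eq-gap}, with $d=\eps$. The remaining piece has area $\cO(\eps)$.

Computing the area of $W$ by \eqref{eq-corridor-area}, we find $\theta_k=2T+c/\pi-t_k+\cO(\eps)$. By \eqref{eq-Lc}, moving the right end of $W$ by $\cO(\eps)$ gives a simply connected open set that contains $e^{iT}\Lambda_c(t_k-T)$ as well. Lemma~\ref{lem-hull} yields $\Lambda(t)=e^{iT}\Lambda_c(t-T)$. \qed

\smallskip
By \eqref{eq-Lc}, the area of $e^{iT}\Lambda_c(t-T)\triangle\Omega(t)$ tends to $c+|c+2\pi T|$. The solutions with the minus sign are disjoint from $\Omega(t)$. This proves part (c)(i).

\section{Solutions with infinitely many layers}\label{sec-layers}
We now prove part (b). Constants may depend on $\lambda$ but not on $n$. All times satisfy $t\le t_0$, where $t_0\ll0$ does not depend on $n$.

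\subsection{The initial curves}
Let $N$ be the largest odd integer with $\lambda N\le2n-100$, and choose $0<\eps_{-N}<\dots<\eps_N<n^{-10}$. At time $-n$ let $p_j$ and $q_j$ be the points where the leaves $\eta=\eps_j$ and $\eta=\pi-\eps_j$ meet the ray $\theta=0$. Put
\[
l_j=\lambda\max\{\lfloor j/2\rfloor,0\},\qquad
m_j=n-n^{-1/2}+\begin{cases}-\lambda\lfloor j/2\rfloor,&j\ge1,\\ 2\lambda\lfloor1-j/2\rfloor,&j\le0.\end{cases}
\]
Change these numbers by less than $n^{-10}$ so that the $l_j$ are positive and strictly increasing, and the $m_j$ strictly decreasing. The curve $\Gamma_n(-n)$ consists of the following U-shaped arcs. Each leaves the ray along a leaf and returns along another.
\begin{itemize}
\item For $|j|\le N$, the arc $\sL_j$ joins $q_j$ to $p_j$ on the left. It crosses the corridor along the circle $\rho=l_j$.
\item For $-N\le j\le N-4$, the arc $\sR_j$ joins $p_j$ to $q_{j+4}$ on the right. It crosses the corridor along the ray $\theta=m_j$.
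\item Four thin \emph{turning arcs} on the right, nested in pairs, reach to about $\theta=20$. They join $p_{N-3}$ to $p_N$, $p_{N-2}$ to $p_{N-1}$, $q_{-N}$ to $q_{3-N}$, and $q_{1-N}$ to $q_{2-N}$.
\end{itemize}
We smooth the turns very slightly, so that $\theta$ and $\rho$ each have one critical point on every arc, and it is nondegenerate. We call $j$ the \emph{level} of $p_j,q_j,\sL_j,\sR_j$.

The arcs $\dots,\sL_j,\sR_j,\sL_{j+4},\sR_{j+4},\dots$ form four disjoint spiral \emph{strands}, one for each residue of $j$ modulo $4$. The turning arcs join the residues $\{1,2\}$ and $\{3,0\}$ at positive levels, and $\{0,1\}$ and $\{2,3\}$ at negative levels. So $\Gamma_n(-n)$ is a single embedded closed curve. Along each strand the index increases by one over each arc, in the direction of increasing level. The points $q_1,q_2,q_3,q_4$ cut the curve into four closed \emph{pieces}, each containing one turning arc.

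The \emph{left layer} $j$ is the region between $\sL_j$ and $\sL_{j+1}$, and the \emph{right layer} $j$ is the region between $\sR_j$ and $\sR_{j+1}$. They belong to $\Lambda_n$ exactly when $j$ is odd. For odd $j\ge1$ both have area $\pi\lambda+\cO(n^{-2})$. For even $j\le0$ the right layer has area $2\pi\lambda+\cO(n^{-2})$. All other layers together have area $\cO(n^{-7})$. The central region, inside $\sL_N$ and $\sR_{N-4}$, has bounded area and belongs to $\Lambda_n$ apart from a thin sliver. In particular $\Area\Lambda_n(-n)=2\pi n+o(1)$.

The design makes level $j$ disappear at about the time
\[
T_j=-\lambda|j|/2 .
\]
\begin{lem}\label{lem-initial}
Let $x,y$ be crossings of the ray $\theta=0$ in the same piece, with $|I(y)-I(x)|=1$, and let $x$ have level $j$. Then $y$ has level $j+\cO(1)$, and at time $-n$
\begin{equation}\label{eq-initial}
(I(y)-I(x))A(x,y)\ge\pi(n+T_j)-C .
\end{equation}
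\end{lem}
\begin{proof}
The statement about levels follows from the monotonicity of the index on the two strands of the piece. Near the turning arc both sides of \eqref{eq-initial} are $\cO(1)$. Elsewhere there are three cases.

If $x$ and $y$ are the ends of one arc, the left side is the area enclosed by that arc. This is $\pi(n+T_j)+\cO(1)$ for $j\ge0$, and larger for $j<0$.

Next let $x^*$ be the crossing on the other strand that is denoted by the same letter as $x$ and has level $j\pm1$. For the turning arc from $q_{-N}$ to $q_{3-N}$ take level $j\pm3$ instead. We say that $x^*$ \emph{faces} $x$. The arc from $x$ to $x^*$ and the segment $xx^*$ bound a finger-shaped Jordan domain. Up to area $\cO(1)$ it consists of every fourth left and right layer between level $j$ and the turning arc. Its area is
\[
\tfrac14(N-|j|)\,2\pi\lambda+\cO(1)=\pi(n+T_j)+\cO(1).
\]
The sign of $A(x,x^*)$ is that of $I(x^*)-I(x)=\pm1$. So for $y=x^*$ the two sides of \eqref{eq-initial} agree up to $\cO(1)$.

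The only other possible $y$ lies two arcs away from $x^*$, and $I(y)-I(x)$ has the opposite sign. The left side of \eqref{eq-initial} is then the sum of the areas of these two arcs minus the area of the finger. This is at least $\pi(n+T_j)-C$.
\end{proof}

\subsection{The layers last long enough}
Let $\Gamma_n(t)$ be the solution starting from this curve. Degenerate tips occur at only finitely many points of space-time. After an arbitrarily small displacement of the ray $\theta=0$, which we suppress, none of them lies on the ray. The crossings then move smoothly until they vanish in pairs, and no new ones appear.

A crossing is \emph{good} at time $t$ if it and its two initial neighbors on the curve still exist, and both adjacent arcs reach into $|\theta|>10$. Each of these arcs has one tip, so a good crossing was good at all earlier times. By Lemma~\ref{lem-recede}, at time $t'\le t$ the two tips lie in $|\theta|\ge\max\{10,(t-t')/4\}$. Initially the sheet between them is a leaf except within $\theta$-distance $4$ of the tips. Hence \eqref{eq-flux} holds with $\theta_1=0$ and $d=1$.

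Let $G(x)$ be the supremum of the times $t\le t_0$ at which $x$ is good. We always have $|\beta|<\pi/2$. So \eqref{eq-action} gives, as long as $x$ and $y$ exist,
\begin{equation}\label{eq-evolve}
\begin{split}
A(x,y)|_t={}&A(x,y)|_{-n}-\pi(I(y)-I(x))(t+n)\\
&+\cO\bigl(1+(t-G(x))_++(t-G(y))_+\bigr).
\end{split}
\end{equation}
The constant here does not grow when $t_0$ is decreased.

\begin{lem}\label{lem-survive}
If $t_0$ is sufficiently negative, every crossing of level $j$ is good for $-n\le t\le\min\{t_0,T_j-C\}$. In particular those with $|j|\le10$ are good up to time $t_0$.
\end{lem}
\begin{proof}
Let $t_*$ be the first time at which one of $q_1,\dots,q_4$ vanishes, or $t_0$ if this does not happen. If no crossing has $G<t_*$, then $t_*=t_0$ and we are done, because a crossing stops being good strictly before it vanishes. Otherwise choose, among the crossings with $G<t_*$, one for which $M=T_j-G$ is maximal. Call it $x$, let $j$ be its level, and put $t=G(x)$. Every crossing of level $j+\cO(1)$ then has $G\ge t-C$.

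At time $t$ either an arc adjacent to $x$ is contained in $|\theta|\le10$, or a neighbor of $x$ merges with some crossing. In both cases we get two crossings in one piece whose indices differ by one and for which $|A|\le C$ at time $t$. By Lemma~\ref{lem-initial} their levels are $j+\cO(1)$. Now \eqref{eq-initial} and \eqref{eq-evolve} give $\pi(T_j-t)\le C$. So $M\le C$, with $C$ independent of $t_0$.

If $t_0$ is sufficiently negative, it follows that $q_1,\dots,q_4$ have $G\ge t_*$. Therefore $t_*=t_0$, and the lemma follows.
\end{proof}

\subsection{The layers disappear on time}
At a tip, $\phi-\theta$ is a multiple of $\pi$ that is constant in time. Two tips can collide only if these values agree. Along each strand the values are strictly monotone, and neighboring tips have equal values only at the four turns. Thus the tips vanish in pairs, one from each side of a turn, in order of decreasing $|j|$.

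The surviving tips of a strand remain nested, apart possibly from the last few: the right tips move to the left as the level increases, and the left tips to the right. Indeed, a sheet ending at the tip of $\sR_{j+4}$ lies between the two sheets ending at the tip of $\sR_j$. If these tips ever had the same $\theta$, the curve would intersect itself. The same applies to the left tips.

\begin{lem}\label{lem-vanish}
If a tip of level $j$ exists at time $t$, then $t\le T_j+C$.
\end{lem}
\begin{proof}
We may assume that $|j|$ is large. Suppose $j<0$. On both strands of the piece, the tips between levels $j+C$ and $1$ exist. By nesting they lie beyond those of levels $1,\dots,4$, hence in $|\theta|>10$. So two facing crossings of level $j+\cO(1)$ are good at time $t$. By \eqref{eq-evolve} and the proof of Lemma~\ref{lem-initial}, the finger they bound has area $\pi(T_j-t)+\cO(1)$. This area is positive, which gives the claim.

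Suppose $j>0$. Let $i=j-20$ and $t'=\max\{-n,T_i-C\}$, with $C$ so large that Lemma~\ref{lem-survive} applies to all nearby levels. We may assume $t'<t$. By \eqref{eq-evolve}, at time $t'$ the arcs $\sL_i,\sR_i$ and the segment $q_iq_{i+4}$ bound a region $Z$ of area $\cO(1)$.

At time $t$ choose a ray between the tips of $\sL_{i+8}$ and $\sR_{i+4}$. By nesting it crosses the three sheets that run from the tip of $\sR_i$ to the tip of $\sL_{i+8}$. It does so at all earlier times too. It cuts off two consecutive arcs, one on each side, over which the index changes by two. By \eqref{eq-action} the sum of their enclosed areas decreases at a rate of at least $\pi$. At time $t'$ the two enclosed regions are disjoint and lie in $Z$. Hence $t-t'\le C$.
\end{proof}

\subsection{Convergence}
Each level has two tips. By Lemmas~\ref{lem-survive} and~\ref{lem-vanish}, the curve $\Gamma_n(t)$ has $8|t|/\lambda+\cO(1)$ tips when $n$ is large. In particular the oscillation of $\phi-\theta$ on it is $\cO(|t|)$.

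At each critical point of $\rho$ the value $\phi-\theta\in\frac\pi2+\pi\mathbb Z$ is constant in time. Initially these values form at most four strictly monotone sequences, and no critical points are created. So $\rho$ has $\cO(|t|)$ critical points on $\Gamma_n(t)$.

The maximum of $\theta$ is attained at a right tip of level $|j|\lesssim|t|$. Up to the time $\min\{t,T_j-C\}$ the arc $\sR_j$ exists. It stays to the left of the shifted cap $P^+(\eta,t-T)$ with $T=\lambda(|j|+2)+1$, because it starts there and its endpoints lie on $\theta=0$. Afterwards its tip only moves to the left. So $\theta$ is bounded on $\Gamma_n(t)$, uniformly in $n$.

Lemma~\ref{lem-compact} gives an ancient solution $\Lambda(t)\subset D(t)$ with area $-2\pi t$. It has $8|t|/\lambda+\cO(1)$ tips at all times $t\le t_0$ when its tips are nondegenerate, and by monotonicity at the remaining times as well. By Step 1 of Section~\ref{sec-classification}, its number of inflection points is unbounded.

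\subsection{The bridge stays thin}
It remains to prove \eqref{eq-sharp} for this solution. Fix $t\le2t_0$, put $L=|t|/20$, and consider times $t'\le t$. By Lemmas~\ref{lem-survive} and~\ref{lem-recede}, the sheets through $q_1,\dots,q_4$ are graphs $r_1<\dots<r_4$ over $|\theta|\le|t'|/8$. By Lemma~\ref{lem-slope} their angles satisfy
\[
\beta_k(\theta,t')=\frac1{2(\theta-t')}+\cO(|t'|^{-2})\qquad(|\theta|\le L).
\]

For $|\theta|\le L$ cut $\Lambda_n(t')$ along the two radial segments from $r_1$ to $r_2$ and from $r_3$ to $r_4$. Let $E(\theta,t')$ be the area of the part on the right of the cuts. This part is the bridge, and initially it consists of thin layers only. It is the difference of the fingers bounded by the sheets $1,4$ and by the sheets $2,3$. So \eqref{eq-action} gives
\[
\partial_{t'}E=\beta_1-\beta_2+\beta_3-\beta_4=\cO(|t'|^{-2}).
\]
Since $E(\theta,-n)\le1/n$, we get $E(\theta,t')\le C/|t'|$.

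Averaging improves this bound. Let $\chi\ge0$ be smooth and supported in $[-L,0]$, with $\int\chi=1$ and $|\chi'|\le CL^{-2}$. Put $\bar E=\int\chi E\,d\theta$. We have $\beta_k=\partial_\theta\log r_k+\cO(|t'|^{-3})$, and the area between the two pairs of sheets over $[-L,0]$ is at most $E(-L,t')$. Integration by parts gives
\[
|\bar E'(t')|\le\frac C{L^2}\int_{-L}^0\log\frac{r_2r_4}{r_1r_3}\,d\theta+\frac C{|t'|^3}
\le\frac{C\,E(-L,t')}{L^2|t'|}+\frac C{|t'|^3}\le\frac C{L^2|t'|^2}+\frac C{|t'|^3}.
\]
As $E$ is decreasing in $\theta$, it follows that $E(0,t)\le\bar E(t)\le1/n+Ct^{-2}$.

Every point of $\Lambda_n(t)$ outside the bridge either has $\theta\le0$ or is enclosed by $\sR_1$. The arc $\sR_1$ exists up to time $t_0$. It starts to the left of the cap $P^+$, and so it stays there. Hence $\Area(\Lambda_n(t)\setminus B_0(t))\le E(0,t)$, and in the limit $\Area(\Lambda(t)\setminus B_0(t))\le Ct^{-2}$.

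Since $\Area\Lambda(t)=-2\pi t$, formula \eqref{eq-cap-area} implies $\Area(\Lambda\triangle B_0)=\cO(\tau^{-2}\log\tau)$. The computation in Section~\ref{sec-part-a} now gives \eqref{eq-sharp}. This completes the proof of part (b). \qed

\appendix
\section{The rotating solitons in the corridor}\label{sec-solitons}
By \eqref{eq-deficit}, a time independent graph with $\alpha=\pi-\eta$ is a rotating soliton. Its phase is $\pi$, so it is an integral curve of the vector field $e^{iw}$, as is $Y(t)$. Equation \eqref{eq-graph} becomes
\[
P_\eta=-f(P)\bigl(\cot\eta+\cot a(P)\bigr).
\]
The functions $f$ and $g=f\cot a$ are positive and at most $C\min\{\rho,1\}$. So for each $p>0$ the solution with $P(\pi/2)=p$ exists and is positive on $(0,\pi)$, and
\[
|P-p|\le C(1+|\log\sin\eta|).
\]
Since $\cot\eta$ is not integrable at $0$ or $\pi$, we have $P\to\infty$ at both ends. These graphs foliate the corridor. By Gronwall's inequality $P\to0$ pointwise as $p\to0$. Therefore $c=\int_0^\pi P\,d\eta$ increases continuously from $0$ to $\infty$ with $p$. We use $c$ as the parameter, and write $P_c$ for the function and $S_c$ for its graph.

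Let $\omega=\eta+a(P_c)\in(0,3\pi/2)$. Along $S_c$ one computes
\[
P_\eta=-\frac{f\sin\omega}{\sin\eta\,\sin a},\qquad
\theta_\eta=-\frac{\sin a\,\cos\omega}{\sin\eta},\qquad
\omega_\eta=\theta_\eta-P_\eta .
\]
Thus $\omega_\eta>0$ wherever $\omega=\pi/2$ or $\omega=\pi$, and each of these values is taken only once. It follows that $\rho$ and $\theta$ have exactly one critical point each on $S_c$, and both are minima. The phase is constant, so $\kappa=\rho_s$, and $S_c$ has exactly one inflection point.

\end{document}
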